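\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{Counting Forest-Fires near the Critical Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trees grow at rate $1$ on the sites of an initially empty square lattice.
Lightning strikes every site at rate $\lambda$ and burns down the cluster it hits.
Let $t_c$ be the time at which the forest would start to percolate without lightning.
Van den Berg and Brouwer proved, under a percolation-like hypothesis, that for some
$t>t_c$ the probability of a fire before time $t$ in a fixed box, however large, has
lower limit at most $1/2$ as $\lambda\downarrow 0$.

We give a short, self-contained proof by counting. Every fire that passes through a
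suitable annulus uses up one of the large clusters present there at time $t_c$, and
there are only boundedly many of these. The proof also shows that $1/2$ can be
replaced by any positive number.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In the continuous-time version of the forest-fire model of Drossel and Schwabl
\cite{DS}, trees appear at rate $1$, and lightning, at a small rate $\lambda$ per site,
removes whole clusters of trees. Start with an empty square lattice. Without lightning
there would be an infinite cluster at all times after a critical time $t_c$. It is
tempting to infer that, for small $\lambda$, a large box is almost certain to be reached
by a fire soon after $t_c$.

The main result of van den Berg and Brouwer \cite[Theorem 2.2]{BB} shows that this
inference is wrong, provided a critical forest that has lost its large clusters needs a
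positive time to reconnect. This hypothesis, written $\hat\delta_c>0$, is recalled in
Section 2.1. Kiss, Manolescu and Sidoravicius \cite[Theorem 4]{KMS} later proved a
crossing estimate which, as they point out, implies it. For the passage to forest-fires
they rely on \cite{BB}. For a related model on the triangular lattice, in which clusters
burn on reaching a given size, van den Berg and Nolin \cite{BN} showed by a much longer
argument that the probability of an early fire in a fixed box tends to $0$. They pose the
corresponding statement for the model with lightning as a question. We use no result from
these three papers.

The proof in \cite{BB} rests on the fact that a box is unlikely to have two early fires.
To show this, the authors introduce an auxiliary process in which the clusters of certain
occupied circuits are removed at time $t_c$. They compare it with the forest-fire process
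after the first fire, using two length scales that depend on $\lambda$. They also need a
crossing estimate for the auxiliary process, for which they refer to a modification of the
proof of \cite[Lemma 3.4]{sdp}.

Our observation is that a second fire need not be excluded. Any bound on the number of
early fires will do, as long as it does not depend on the box. Such a bound is easier to
get, because the large critical clusters no longer have to be tied to a circuit so that
they all burn together. Each of them can burn only once, so it is enough to count them.
The occupied circuits, the auxiliary process, the comparison lemma and the
$\lambda$-dependent scales all disappear. The crossing estimate that remains is short, and
we prove it in full.

From \cite{BB} we keep the comparison with pure growth, the use of disjoint annuli as
independent trials, and the idea of producing fires in disjoint time intervals (two
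intervals there, many here).

\subsection{Formal statement of the problem}

Let $B(n)=[-n,n]^2\cap\mathbb{Z}^2$. Paths are nearest-neighbour paths, and distances are
measured in the maximum norm. For a set $S$ of sites, $\overline S$ is $S$ together with
its neighbours, and $\partial S$ is the set of sites of $S$ with a neighbour outside $S$.
We identify a configuration with its set of occupied sites.

Every site carries a growth clock of rate $1$ and an ignition clock of rate $\lambda$.
These are independent Poisson processes with joint law $\PP_\lambda$; we write $\PP$ if
only growth clocks are involved. The process $\eta^n$ lives on $B(n)$ and starts empty.
A ring of the growth clock at $v$ makes $v$ occupied. A ring of the ignition clock at an
occupied site $v$ makes the occupied cluster of $v$ in $B(n)$ vacant. We call this a
\emph{fire}, and a fire \emph{in} $B(m)$ if the cluster meets $B(m)$. The problem is to
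bound the probability of
\[
F(m,t)=\{\eta^n\text{ has a fire in }B(m)\text{ during }[0,t]\}
\]
uniformly in $m$, when first $n\to\infty$ and then $\lambda\downarrow0$.

Let $P_p$ denote site percolation with parameter $p$ and $p_c$ its critical value, and
write $V\leftrightarrow W$ if an occupied path joins $V$ to $W$. We use only the following
classical facts (see \cite[Chapters 2 and 11]{Gr} and, for site percolation, \cite{Ke}).

\begin{itemize}
\item \emph{Harris' inequality.} Under a product measure,
$\EE\prod_i f_i\ge\prod_i\EE f_i$ for finitely many nonnegative functions that are all
increasing or all decreasing.
\item \emph{The BK inequality} \cite{BK}. The probability of $j$ disjoint occupied paths
from $V$ to $W$ is at most $P_p(V\leftrightarrow W)^j$.
\item \emph{The RSW bounds.} At $p_c$, the probability that the short sides of a rectangle
are joined inside it by an occupied path is at least a positive constant, uniformly over
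rectangles of bounded aspect ratio. The same holds for vacant $*$-paths (which may take
diagonal steps). In particular there is no infinite cluster at $p_c$.
\end{itemize}

Let $\sigma(t)$ be the set of sites whose growth clock rings during $[0,t]$. It has law
$P_{1-e^{-t}}$ and contains $\eta^n(s)$ for all $s\le t$. Define $t_c$ by
$1-e^{-t_c}=p_c$. As in \cite{BB}, comparison with $\sigma$ shows that a \emph{fixed} box
is safe until slightly after $t_c$.

\begin{lem}\label{early}
For all $m$ and $\alpha>0$ there is an $s>t_c$ such that $\PP_\lambda(F(m,s))<\alpha$ for
all sufficiently small $\lambda$ and all $n$.
\end{lem}

\begin{proof}
Let $R>m$. A fire in $B(m)$ either starts in $B(R)$ or burns a path from $B(m)$ to
$\partial B(R)$. Hence
\[
\PP_\lambda(F(m,s))\le\lambda s\,|B(R)|+P_{1-e^{-s}}\bigl(B(m)\leftrightarrow\partial B(R)\bigr).
\]
Choose $R$ so that the last term is less than $\alpha$ at $s=t_c$. This term is continuous
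in $s$, so it is still less than $\alpha$ for some $s>t_c$.
\end{proof}

\section{Statement of the main results}

\subsection{The percolation-like hypothesis}

For a positive integer $r$, an \emph{$r$-domino} is a $2r\times r$ or $r\times2r$ rectangle
of sites with corners in $r\mathbb{Z}^2$. A set \emph{crosses} a domino if it contains a
path inside the domino joining the two long sides. For an $r$-domino $A$, let
$A^+=A+B(r)$.

Let $\omega$ and $Y$ be independent configurations with laws $P_{p_c}$ and $P_\delta$. Let
$C_A$ be the set of sites joined to $\partial A^+$ by a path in $\omega\cap A^+$. Put
\[
p_r(\delta)=\PP\bigl((\omega\setminus C_A)\cup Y\text{ crosses }A\bigr).
\]
Thus we remove the critical clusters that touch the boundary of $A^+$, give every site a
new chance $\delta$ to be occupied, and ask for a crossing of $A$. By symmetry
$p_r(\delta)$ is the same for all $r$-dominoes; in \cite{BB} it is defined with
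$A=[r,3r]\times[r,2r]$ and $A^+=[0,4r]\times[0,3r]$. The critical value introduced there is
\[
\hat\delta_c=\sup\{\delta:\ \sup\nolimits_r p_r(\delta)<1\}.
\]

\subsection{The main results}

\begin{thm}\label{main}
Suppose $\hat\delta_c>0$. For every $\varepsilon>0$ there is a $t>t_c$ such that, for all
$m$,
\[
\liminf_{\lambda\downarrow0}\ \liminf_{n\to\infty}\ \PP_\lambda(F(m,t))\le\varepsilon .
\]
\end{thm}

Theorem 2.2 of \cite{BB} is the case $\varepsilon=1/2$. We deduce Theorem \ref{main} from
the following bound, in which $k$ does not depend on $m$.

\begin{prop}\label{count}
Suppose $\hat\delta_c>0$. There are $T>t_c$ and $k<\infty$ such that, for all $m$,
\[
\lim_{\lambda\downarrow0}\ \limsup_{n\to\infty}\
\PP_\lambda\bigl(\eta^n\text{ has more than $k$ fires in $B(m)$ during }[0,T]\bigr)=0 .
\]
\end{prop}

\section{Proofs}

Assume $\hat\delta_c>0$, and fix $\delta\in(0,1)$ and $c>0$ with $p_r(\delta)\le1-c$ for
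all $r$. Define $T>t_c$ by $1-e^{-(T-t_c)}=\delta$. From now on $\omega=\sigma(t_c)$, and
$Y$ is the set of sites whose growth clock rings during $(t_c,T]$. This pair has the law
described in Section 2.1, and $\sigma(T)=\omega\cup Y$.

\subsection{Firebreaks}

\begin{lem}\label{domino}
A path that starts at $x$ and reaches distance $2r$ from $x$ crosses an $r$-domino
contained in $x+B(2r)$.
\end{lem}

\begin{proof}
Call $[ar,(a+1)r]$, $a\in\mathbb{Z}$, a grid interval. Stop the path as soon as its
projection on one of the axes contains a grid interval $I$. This happens at the latest on
reaching distance $2r$. A step changes only one coordinate, so the other projection
contains no grid interval, and hence lies in the union $I'$ of two consecutive ones. The
stopped path crosses the domino with projections $I$ and $I'$, which lies in $x+B(2r)$.
\end{proof}

Let $D_r=B(8r)\setminus B(r)$, and let $\cA_r$ be the set of $r$-dominoes $A$ with
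$A^+\subset D_r$. Their number $J$ does not depend on $r$. Applying Lemma \ref{domino} at a
site at distance $5r$ from the origin, we see that
\begin{equation}\label{through}
\text{every path from $B(r)$ that leaves $B(8r)$ crosses some }A\in\cA_r .
\end{equation}

Call $D_r$ a \emph{$k$-firebreak} if there is a set $L\subset\omega\cap D_r$, with at most
$k$ connected components, such that $(\omega\setminus L)\cup Y$ crosses no $A\in\cA_r$.
This event depends only on the growth clocks in $D_r$.

\begin{lem}\label{break}
There is a $k$ such that $\PP(D_r\text{ is a $k$-firebreak})\ge c^J/2$ for all $r\ge8$.
\end{lem}

\begin{proof}
Call a set \emph{large} if it meets both $\overline A$ and $\partial A^+$ for some
$A\in\cA_r$. Let $L$ be the union of the large components of $\omega\cap D_r$, and $Z$
their number. Note that $L$ is increasing in $\omega$. Let $H$ be the event that
$(\omega\setminus L)\cup Y$ crosses no $A\in\cA_r$. By Markov's inequality it suffices to
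show that $\EE Z$ is bounded uniformly in $r$, and that $\PP(H)\ge c^J$.

By RSW and Harris, a vacant $*$-circuit separates $\overline A$ from $\partial A^+$ with
probability bounded away from $0$. So
$P_{p_c}(\overline A\leftrightarrow\partial A^+)\le q$ for a constant $q<1$. Different
components contain disjoint paths, so BK gives $\EE Z\le J\sum_{j\ge1}q^j$.

We turn to $H$. For a deterministic set $S$, let
\[
h_A(S)=\PP\bigl((\omega\setminus S)\cup Y\text{ does not cross }A\bigr).
\]
This is an increasing function of $S\cap A$. Given $C_A$, the sites of $A$ in
$\overline{C_A}\setminus C_A$ are vacant, and those outside $\overline{C_A}$ still have
their product law. Hence $\EE h_A(\overline{C_A})=1-p_r(\delta)$. Moreover
$C_A\cap\overline A\subset L$, so that $\overline{C_A}\cap A\subset\overline L$. Therefore
\begin{equation}\label{one}
\EE h_A(\overline L)\ge c\qquad\text{for all }A\in\cA_r .
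\end{equation}

Now condition on $L=\ell$. The sites of $D_r$ in $\overline\ell\setminus\ell$ are then
vacant, so $H$ is the intersection of the decreasing events
$\{(\omega\setminus\overline\ell)\cup Y\text{ does not cross }A\}$, $A\in\cA_r$. The pair
$(\omega\setminus\overline\ell,Y)$ has its product law conditioned on one more decreasing
event, namely that $(\omega\cap D_r)\setminus\overline\ell$ has no large component. So
Harris' inequality gives
\begin{equation}\label{cond}
\PP(H\mid L)\ge\prod_{A\in\cA_r}h_A(\overline L).
\end{equation}
The factors on the right are increasing in $\omega$. Taking expectations, and using Harris'
inequality again together with \eqref{one}, we get $\PP(H)\ge c^J$.
\end{proof}

Both devices in this proof are standard. For the number of large clusters see \cite{Ai},
which has much sharper bounds. For conditioning on clusters combined with Harris'
inequality, compare \cite{BHK} and the positive association of self-destructive percolation
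in \cite[Section 2.2]{sdp}.

\subsection{Proof of Proposition \ref{count}}

\begin{proof}
Take $k$ from Lemma \ref{break}, and fix $m$ and $\alpha>0$. The annuli
$D_8,D_{8^2},\ldots$ are disjoint, so they are $k$-firebreaks independently of each other.
Hence we can fix $R$ so large that, with probability at least $1-\alpha$,
\begin{itemize}
\item[(a)] some $D_r$ with $m\le r\le R/8$ is a $k$-firebreak.
\end{itemize}
By Lemma \ref{early}, and because $B(R)$ is finite, the following also has probability at
least $1-\alpha$ for all small $\lambda$ and all $n\ge R$:
\begin{itemize}
\item[(b)] there is no fire in $B(R)$ during $[0,t_c]$, and no ignition clock in $B(R)$
rings during $[0,T]$.
\end{itemize}
Since $\alpha$ is arbitrary, it suffices to show that (a) and (b) allow at most $k$ fires
in $B(m)$ during $[0,T]$.

Let $L$ be the set provided by (a), and consider such a fire. By (b) it starts outside
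$B(R)$, so it burns a path from $B(r)$ that leaves $B(8r)$. This path lies in
$\omega\cup Y$. By (a) and \eqref{through} it does not lie in
$(\omega\setminus L)\cup Y$. So the fire burns a site $v\in L\setminus Y$.

Let $K$ be the component of $L$ containing $v$. By (b), all of $K$ is occupied at time
$t_c$. As $K$ is connected, the first fire to reach $K$ burns all of it. After that $v$
stays vacant up to time $T$, because $v\notin Y$. Our fire must therefore be the first one
to reach $K$. Since $L$ has at most $k$ components, there are at most $k$ such fires.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Say that a statement holds \emph{eventually} if, for every sufficiently small $\lambda$, it
holds for all sufficiently large $n$. Suppose the theorem fails for some $\varepsilon>0$.
Then for every $t>t_c$ there is an $m$ with $\PP_\lambda(F(m,t))>\varepsilon$ eventually.

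Put $t_0=T$. Given $t_{i-1}>t_c$, choose $m_i$ with
$\PP_\lambda(F(m_i,t_{i-1}))>\varepsilon$ eventually. Then use Lemma \ref{early} to choose
$t_i\in(t_c,t_{i-1})$ with $\PP_\lambda(F(m_i,t_i))<\varepsilon/2$ eventually. The event
\[
E_i=\{\eta^n\text{ has a fire in $B(m_i)$ during }(t_i,t_{i-1}]\}
\]
eventually has probability greater than $\varepsilon/2$.

Fix an integer $N>2(k+1)/\varepsilon$ and let $M=\max(m_1,\ldots,m_N)$. The time intervals
are disjoint, so the number of $E_1,\ldots,E_N$ that occur is at most the number $X$ of
fires in $B(M)$ during $[0,T]$. By Proposition \ref{count} we have, eventually,
\[
N\varepsilon/2<\sum_{i=1}^N\PP_\lambda(E_i)\le k+N\,\PP_\lambda(X>k)\le k+1 .
\]
This contradicts the choice of $N$.
\end{proof}

\section{Discussion and modified models}

Like the original theorem, Theorem \ref{main} concerns lower limits. It does not settle
Open Problems 1.1 and 1.2 of \cite{BB}, which concern upper limits. We end with two remarks
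that are not needed above.

\subsection{One fire instead of $k$}

Proposition 2.3 of \cite{BB} is Proposition \ref{count} with $k=1$. It can be recovered by
adding a gluing step to Lemma \ref{break}. Let $r\ge8$ be a power of $8$, and let $W$ be
the event that every $(r/4)$-domino in $D_r$ contains a path of $\omega$ between its short
sides. By RSW and Harris, $\PP(W)$ is bounded away from $0$.

On $W$ these paths form a connected set, because the paths in two perpendicular dominoes
with a common square intersect. This set is large, and by Lemma \ref{domino} it meets every
large component. So on $W$ the set $L$ is connected and contains all these paths. In
particular the increasing event $W$ is determined by $L$. Multiplying \eqref{cond} by its
indicator before taking expectations gives $\PP(H\cap W)\ge c^J\,\PP(W)$. Thus $D_r$ is a
$1$-firebreak with probability bounded away from $0$, and Section 3.2 applies with $k=1$.

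\subsection{Burning at a threshold size}

Suppose there is no lightning, and a cluster burns as soon as its size reaches a given
threshold. If the threshold exceeds $|B(R)|$, no burning cluster is contained in $B(R)$.
This is all that we deduced from the absence of ignitions in $B(R)$. Hence Lemma
\ref{early}, Proposition \ref{count} and Theorem \ref{main} hold for this model, with the
same proofs, when the limits in $n$ and $\lambda$ are replaced by letting the threshold
tend to infinity. This gives \cite[Theorem 4.2]{BB}, again with any $\varepsilon>0$ in
place of $1/2$.

\end{document}
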